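\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\D{\partial}
\def\eps{\varepsilon}\def\dT{\delta T}
\def\Var{\operatorname{Var}}\def\one{\mathbf 1}
\def\norm#1{\left\Vert#1\right\Vert}

\title{Polynomial lower bounds on heat transport in inhomogeneous
anharmonic chains far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an unpinned chain of $N$ anharmonic oscillators whose free ends
are coupled to two Langevin baths. Masses and potentials may vary from
site to site, and there is no noise in the bulk. When the forces are
bounded, but arbitrarily large, perturbations of linear forces, we prove
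that the stationary heat current is at least of order $N^{-2}$, for any
two distinct temperatures. For superquadratic potentials, such as that of
Fermi, Pasta, Ulam and Tsingou, we prove that an extensive amount of heat
reaches the cold bath in time $O(N^3)$. For small temperature differences
we find the optimal lower bound on the conductance in terms of the mass
and the compliance of the chain. The proofs combine a hypocoercive
estimate on the entropy production with a bound on the slow fluctuations
of the steady state. They use no ergodic property of the bulk dynamics.
\end{abstract}

\section{Introduction.}

We are interested in the dependence on $N\ge2$ of the heat carried by the
chain
\begin{equation}\label{chain}
\left\{\begin{array}{l}
dr_i=(v_{i+1}-v_i)\,dt,\\[1mm]
dp_i=\big(V_i'(r_i)-V_{i-1}'(r_{i-1})\big)dt
+\one_{i\in\{1,N\}}\big(-\gamma v_i\,dt+\sqrt{2\gamma T_i}\,dW_i\big).
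\end{array}\right.
\end{equation}
Here $p_1,\dots,p_N$ are the momenta of particles of masses $m_i>0$,
$v_i=p_i/m_i$ are their velocities, and $r_1,\dots,r_{N-1}$ are the
elongations of the bonds. The ends are free, that is $V_0'=V_N'=0$. The
Brownian motions $W_1,W_N$ are independent, $\gamma>0$ is the friction,
and the temperatures of the baths are $T_1=T_L$ and $T_N=T_R$, with
$T_L\ge T_R>0$. We set $\dT=T_L-T_R$. The energy of the state $z=(r,p)$ is
$$
H(z)=\sum_{i=1}^N\frac{p_i^2}{2m_i}+\sum_{i=1}^{N-1}V_i(r_i).
$$

Throughout the paper the $V_i$ are smooth and nonnegative, and satisfy
two qualitative conditions. The first is nondegeneracy:
\begin{equation}\label{nondeg}
\text{for all $i$ and $r$ there is $n\ge2$ such that }V_i^{(n)}(r)\ne0 .
\end{equation}
The second is that, for some $k\ge2$ and some $a_i>0$,
\begin{equation}\label{growth}
V_i'(r)=a_i|r|^{k-2}r+o(|r|^{k-1})\qquad\text{as }|r|\to\infty .
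\end{equation}
Convexity is not required. Up to an additive constant, the
Fermi--Pasta--Ulam--Tsingou (FPUT) potential
$r^2/2+\alpha r^3/3+\beta r^4/4$, $\beta>0$, is allowed. So is a tension
applied at the ends, which adds a linear term to each $V_i$.

A \emph{steady state} is an invariant probability measure of
\eqref{chain}. We check in Section \ref{prelim} that steady states exist.
The mean power supplied by the bath at $b\in\{1,N\}$ is $\E j_b$, where
$$
j_b=\gamma\,(T_b/m_b-v_b^2),
$$
and the heat current of a steady state is $J=\E j_1=-\E j_N$. Our main
result is the following.

\begin{thm}\label{main}
Let $C_0\ge1$ and $C_0^{-1}\le T_R<T_L\le C_0$. Suppose that each
derivative of $V_i$ of order at least $2$ is bounded, and that for some
$B\ge0$
\begin{equation}\label{hypB}
m_i\le C_0,\qquad a_i\ge C_0^{-1},\qquad |V_i'(r)-a_ir|\le B
\qquad\text{for all $i$ and $r$}.
\end{equation}
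Then every steady state satisfies
$$
J\ \ge\ c\,\frac{T_L-T_R}{N+B^2N^2},
$$
where $c>0$ depends only on $\gamma$ and $C_0$.
\end{thm}

Neither $B$ nor $\dT$ has to be small. For potentials of arbitrary growth
$k\ge 2$ we bound instead the mean heat received by the cold bath up to
time $t$,
$$
Q(t)=-\int_0^t\E\, j_N(z_u)\,du .
$$

\begin{thm}\label{transient}
Let $C_0\ge1$ and $C_0^{-1}\le T_R<T_L\le C_0$. Suppose that $m_i\le C_0$
and $V_i(r)\ge r^2/C_0-C_0$. Let $z_0$ have a bounded continuous density
$f_0$ with $\int Hf_0\le C_0N$ and $\int f_0\log f_0\le C_0N$. Then for all
$t\ge N$
$$
\max_{0\le u\le t}Q(u)\ \ge\ c\sqrt{\frac tN}-\frac N{T_L-T_R},
$$
where $c>0$ depends only on $\gamma$ and $C_0$.
\end{thm}

At fixed temperatures, $Q$ therefore reaches the value $N$ in time
$O(N^3)$. This applies for example to a FPUT chain started from a Gibbs
state, for every arrangement of masses in $[1,2]$. For small $\dT$ the
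method gives an explicit constant.

\begin{thm}\label{linear}
Let $T>0$. Define the mass and the isothermal compliance of the chain by
$$
M=\sum_i m_i,\qquad \chi=\frac1T\sum_i\Var_T(r_i),
$$
where $\Var_T$ refers to the Gibbs measure $Z^{-1}e^{-H/T}dz$. Then, for
any choice of steady states,
$$
\liminf_{T_L,T_R\to T,\ T_L>T_R}\ \frac{J}{T_L-T_R}\ \ge\
\frac{\gamma}{2(M+\gamma^2\chi)} .
$$
The right-hand side is the largest function of $(\gamma,M,\chi)$ for which
this holds for all chains.
\end{thm}

Finding the size of $J$ for large $N$ is a central problem of the theory
of heat conduction, see Bonetto, Lebowitz and Rey-Bellet \cite{BLR00}. It
is well understood for harmonic chains. With equal masses $J$ is of order
one \cite{RLL67}. With random masses it is of order $N^{-1/2}$
\cite{Ver79} or $N^{-3/2}$ \cite{AH11} according to the boundary
conditions, and it is exponentially small if the chain is pinned
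\cite{DL08}.

For anharmonic chains, Eckmann, Pillet and Rey-Bellet
\cite{EPR99a,EPR99b} constructed the steady state for asymptotically
harmonic potentials, with a related model of baths, and proved that $J>0$.
Superquadratic potentials were treated in \cite{RT02,Car07}. These
arguments give no dependence on $N$, and Dhar and Lebowitz \cite{DL08}
pointed out the lack of any rigorous result on that dependence, even for
ordered chains. The quantitative results of Menegaki \cite{Men20} and Lu
\cite{Lu26} concern relaxation rates and functional inequalities for
perturbations of harmonic chains. Bernardin and Olla \cite{BO11} bound the
Green--Kubo conductivity from below when a noise acts on every particle.
Prosen and Campbell \cite{PC00} use the conservation of momentum to bound
correlations of the energy current in an isolated chain. Their bound comes
from the convective part of that current and does not estimate $J$.

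To our knowledge, no lower bound polynomial in $N$ has been published for
chains with a Hamiltonian bulk and an anharmonicity of fixed size. The
theorems above give such bounds for every realization of the disorder. In
particular the chains of Theorem \ref{main} are never exponentially
insulating, however far from equilibrium they are driven. When $M$ and
$\chi$ are $O(N)$, Theorem \ref{linear} also excludes a subdiffusive
conductance. This contrasts with pinned disordered chains, where
subdiffusion can persist in the presence of anharmonicity \cite{DHO20}.

Several of our tools are classical. We use the product $PR$ of the total
momentum and the total length. It is a mixed position--velocity term of
the kind used in hypocoercivity \cite{Her06,Vil09}; local bilinear test
functions appear in \cite{BO11}. The expression of the entropy production
as a Fisher information can be found in \cite{EPR99b,BLLO09}, and its
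combination with the Cauchy--Schwarz inequality in \cite{DS18}. The
advantage of $PR$ is that its time derivative involves only $P$, $R$ and
the two thermostatted velocities. The two baths are thus compared in one
step, instead of through a number of commutators proportional to $N$. It
then remains to control $P$ and $R$ in an unknown steady state. We bound
them in terms of the entropy production itself, with no estimate uniform
in $N$ on the energy in the bulk.

\tableofcontents

\section{Notations and existence of steady states}\label{prelim}

In this section the chain is fixed and the constants may depend on it. The
index $b$ always runs over $\{1,N\}$, and $\D_b=\D_{p_b}$. The generator
of \eqref{chain} is
$$
L=X_0+\gamma\sum_b\big(T_b\D_b^2-v_b\D_b\big),\quad
X_0=\sum_{i=1}^{N-1}\Big((v_{i+1}-v_i)\D_{r_i}
+V_i'(r_i)(\D_{p_i}-\D_{p_{i+1}})\Big).
$$
The vector field $X_0$ is divergence free. With $P=\sum p_i$ and
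$R=\sum r_i$ we have
\begin{equation}\label{cons}
X_0H=0,\qquad X_0P=0,\qquad X_0R=v_N-v_1,\qquad LH=j_1+j_N .
\end{equation}
By \eqref{growth}, $H$ has compact sublevel sets and
$r^2+|V_i'(r)|\le C(1+V_i(r))$. We fix a smooth nonincreasing function
$\theta$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$.

\medskip\noindent\textbf{The flow.}
Subtracting $\sqrt{2\gamma T_b}\,W_b$ from $p_b$ turns \eqref{chain} into
an ordinary differential equation, along which
$|dH/dt|\le C(1+|W|^2)(1+H)$. For each Brownian path, the map
$\Phi_t:z_0\mapsto z_t$ is therefore a global diffeomorphism, which
depends continuously on $t$ and on the temperatures. Its Jacobian is
$e^{-\lambda t}$, where
$$
\lambda=\gamma/m_1+\gamma/m_N .
$$
If $z_0$ has a bounded continuous density $f_0$, then $z_t$ has the
bounded continuous density $f_t=e^{\lambda t}\E[f_0\circ\Phi_t^{-1}]$. By
Scheff\'e's lemma $f_t\to f_0$ in $L^1$ as $t\to0$. Since $LH$ is bounded
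above, the mean energy $h(t)=\E H(z_t)$ is locally bounded when
$h(0)<\infty$, and It\^o's formula then gives
\begin{equation}\label{balance}
h(t)-h(0)=\int_0^t\E(j_1+j_N)\,du .
\end{equation}

\medskip\noindent\textbf{Hypoellipticity.}
With the convention $\D_{r_0}=\D_{r_N}=0$, we have for $n\ge1$
\begin{equation}\label{brackets}
[\D_{p_i},X_0]=\frac{\D_{r_{i-1}}-\D_{r_i}}{m_i},\qquad
(\operatorname{ad}\D_{r_i})^nX_0=V_i^{(n+1)}(r_i)(\D_{p_i}-\D_{p_{i+1}}).
\end{equation}
Starting from $\D_{p_1}$ and using \eqref{nondeg}, we obtain near any point
the fields $\D_{r_1},\D_{p_2},\D_{r_2},\dots,\D_{p_N}$ in turn, as
combinations of brackets with smooth coefficients. By H\"ormander's theorem
\cite{Hor67}, $L^*$ and $\D_t-L^*$ are hypoelliptic. Hence steady states
have smooth densities, and the density $f_t(z)$ above is smooth in $(t,z)$
for $t>0$.

\begin{prop}\label{exist}
There is at least one steady state. All steady states satisfy
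$\E H^2\le C$, with $C$ uniform for temperatures in a compact subset of
$(0,\infty)$.
\end{prop}

\begin{proof}
We use the high energy scaling of \cite{RT02,Car07}. For $E\ge1$ let
$\tau=E^{1/k-1/2}\le1$. We claim that there are $c,E_0>0$, locally uniform
in the temperatures, such that for $E\ge E_0$ and $E\le H(z)<2E$
\begin{equation}\label{obs}
\E_z\Big[\frac1\tau\int_0^\tau v_1^2\,\one_{E/2\le H\le4E}\,dt\Big]\ge cE .
\end{equation}
Take $E^{1/2}$, $E^{1/k}$ and $\tau$ as units for $p$, $r$ and $t$. The
initial points then stay in a compact set. As $E\to\infty$, $H/E$ tends
locally uniformly to $H_\infty=\sum p_i^2/2m_i+\sum a_i|r_i|^k/k$, and the
forces tend locally uniformly to the locally Lipschitz functions
$a_i|r|^{k-2}r$. The noise amplitude $(2\gamma T_b\tau/E)^{1/2}$ tends to
$0$, and the friction $\gamma\tau$ tends to $0$ or equals $\gamma$.

Suppose that \eqref{obs} fails. Along a subsequence, by Gronwall's lemma,
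the rescaled solutions converge in probability, uniformly on $[0,1]$, to a
solution of the deterministic limit system with $1\le H_\infty\le2$ at time
$0$. By Fatou's lemma, $v_1$ vanishes for this solution on an initial time
interval. On that interval the equations give successively $r_1=0$,
$v_2=0$, $r_2=0,\dots,v_N=0$. Thus $H_\infty=0$, a contradiction.

In a steady state $\mu$, \eqref{obs} gives
$cE\,\mu(E\le H<2E)\le\E[v_1^2\one_{E/2\le H\le4E}]$. We multiply by
$E^\ell$ and sum over dyadic values of $E$ to get
\begin{equation}\label{moments}
\E H^{\ell+1}\le C\big(1+\E[H^\ell v_1^2]\big),\qquad \ell=0,1 .
\end{equation}
If $\varphi$ is smooth on $[0,\infty)$ and constant near infinity, then
$\E L\varphi(H)=0$, that is
$$
\sum_b\E[\varphi'(H)v_b^2]
=\sum_bT_b\,\E\big[\varphi'(H)/m_b+\varphi''(H)v_b^2\big].
$$
Take $\varphi'(x)=\theta(x/n)$, for which $\varphi''\le0$, and let
$n\to\infty$. This gives $\E v_b^2\le C$, hence $\E H\le C$ by
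\eqref{moments}. Take next $\varphi'(x)=x\theta(x/n)$, for which
$\varphi''\le1$. This gives $\E[Hv_1^2]\le C$, hence $\E H^2\le C$.

For existence, start from $z_0=0$ and let $t\ge1$. By \eqref{balance},
$\int_0^{t+1}\E v_1^2\,du\le Ct$. The Markov property, \eqref{obs} and the
same dyadic sum give $\int_0^th(u)\,du\le Ct$. The time averaged laws are
therefore tight. The process is Feller, so their limit points are steady
states.
\end{proof}

\section{Hypocoercive estimates for the entropy production.}

We call a solution of \eqref{chain} \emph{admissible} if it is stationary,
or if it starts from a bounded continuous density with finite mean energy.
For such a solution, with density $f=f_t$ at time $t>0$, we put
$$
s_b=v_b+T_b\frac{\D_bf}{f}\quad\text{on }\{f>0\},\qquad
\eta^2=\norm{s_1}^2+\norm{s_N}^2,
$$
where $\norm G^2=\E G^2$. Note that $\D_bf=0$ where $f=0$. The function
$s_b$ measures how far $p_b$ is from being Maxwellian at temperature $T_b$,
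given the other variables. If $\eta<\infty$, then
\begin{equation}\label{ibp}
\E[v_bG]=T_b\,\E[\D_bG]+\E[s_bG]
\end{equation}
for every $C^1$ function $G$ with $\norm G+\norm{\D_bG}<\infty$. Indeed
$Gf$ and $\D_b(Gf)$ are then integrable, so that $\int\D_b(Gf)=0$.

\begin{prop}\label{key}
Let $a\in\R$. For an admissible solution and almost every $t$,
\begin{equation}\label{cross}
\big|\dT+\E L\big(P(R-a)\big)\big|
\le\eta\,\big(2\norm P^2+2\gamma^2\norm{R-a}^2\big)^{1/2}.
\end{equation}
In a steady state the left-hand side equals $\dT$, and if $\dT>0$ then
\begin{equation}\label{fluct}
J\ \ge\ \frac{\gamma T_R\,\dT}{2\,(\E P^2+\gamma^2\Var R)} .
\end{equation}
\end{prop}

The quantity $\eta$ is controlled by the following form of the second law,
which we prove at the end of the section. We write $S(f)=\int f\log f$.

\begin{lem}\label{entropy}
In a steady state,
\begin{equation}\label{ent1}
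\gamma T_R\,\eta^2\le J\,\dT .
\end{equation}
For a solution starting from a bounded continuous density with finite mean
energy,
\begin{equation}\label{ent2}
\frac\gamma{T_L}\int_0^t\eta^2\,du\le S(f_0)-S(f_t)
-\int_0^t\E\Big(\frac{j_1}{T_L}+\frac{j_N}{T_R}\Big)du .
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{key}]
By the lemma, $\eta<\infty$ for almost every $t$. Let $\tilde R=R-a$. From
\eqref{cons},
$$
L(P\tilde R)=P(v_N-v_1)-\gamma\tilde R\,(v_1+v_N).
$$
We apply \eqref{ibp} to the four terms. As $\D_bP=1$ and $\D_b\tilde R=0$,
$$
\E L(P\tilde R)=T_R-T_L
+\E\big[s_N(P-\gamma\tilde R)-s_1(P+\gamma\tilde R)\big].
$$
The Cauchy--Schwarz inequality gives \eqref{cross}. Since $|z|^2\le C(1+H)$
and the mean energy is locally bounded, It\^o's formula gives
\begin{equation}\label{dynkin}
\E(P\tilde R)(z_t)-\E(P\tilde R)(z_0)=\int_0^t\E L(P\tilde R)\,du .
\end{equation}
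Thus $\E L(P\tilde R)=0$ in a steady state. To get \eqref{fluct}, take
$a=\E R$, square \eqref{cross} and use \eqref{ent1}.
\end{proof}

We next estimate $P$ and $R$ in terms of $\eta$.

\begin{prop}\label{slow}
Under the assumptions of Theorem \ref{main}, let $K=N+B^2N^2$. Every
steady state satisfies
$$
\norm P+\norm R\le C\big(\sqrt K+K\eta\big),
$$
where $C$ depends only on $\gamma$ and $C_0$.
\end{prop}

We need a bound on the displacement of the end particles. It is a variant
of the Kipnis--Varadhan estimate for additive functionals, see
\cite{KLO12}.

\begin{lem}\label{displ}
Under the same assumptions, a stationary solution satisfies
$$
\Big\Vert\int_0^tv_b\,du\Big\Vert\le\sqrt{2T_b\,t/\gamma}+2t\norm{s_b},
\qquad t\ge0 .
$$
\end{lem}

\begin{proof}
Let $D_t=\int_0^tv_b\,du$ and $w_t(z)=\E_zD_t$. The drift in \eqref{chain}
has bounded derivatives of all positive orders. Hence $w$ is smooth, its
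derivatives in $z$ are bounded locally uniformly in $t$, and
$\D_tw=Lw+v_b$. It\^o's formula for $u\mapsto w_{t-u}(z_u)$ gives
$$
D_t=w_t(z_0)+\sum_{b'}\sqrt{2\gamma T_{b'}}
\int_0^t\D_{b'}w_{t-u}(z_u)\,dW_{b'}(u).
$$
By stationarity it follows that
\begin{equation}\label{iso}
\norm{w_t}^2+2\gamma T_b\int_0^t\norm{\D_bw_u}^2du\le\norm{D_t}^2 .
\end{equation}
Expanding the square, and then using \eqref{ibp}, we also have
$$
\norm{D_t}^2=2\int_0^t\E[v_bw_u]\,du
\le2\int_0^t\big(T_b\norm{\D_bw_u}+\norm{s_b}\norm{w_u}\big)du .
$$
Let $x=\sup_{u\le t}\norm{D_u}$, which is finite. The right-hand side above
increases with $t$, so \eqref{iso} yields
$x^2\le(\sqrt{2T_bt/\gamma}+2t\norm{s_b})\,x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Here $C$ depends only on $\gamma$ and $C_0$. Extend the stationary solution
to $t\in\R$. The time shifts form a strongly continuous unitary group $U_t$
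on the $L^2$ space of paths. We identify a function $G$ of the state with
$G(z_0)$. Set
$$
\omega=\frac1{2C_0K},\qquad \sigma=\sqrt\omega+\eta,
$$
and let $\Pi$ be the spectral projector of $U_t$ on the frequencies
$|\xi|\le\omega$. For $G\in L^2$ the spectral theorem gives
\begin{gather}
\norm{\Pi G}\le2\omega\Big\Vert\Pi\int_0^{1/\omega}U_tG\,dt\Big\Vert,
\qquad \norm{\Pi(U_{1/\omega}G-G)}\le\norm{\Pi G},\label{low}\\
\norm{(1-\Pi)G}\le2\sup_{0\le t\le1/\omega}\norm{U_tG-G}.\label{high}
\end{gather}
Indeed, with $x=\xi/\omega$, we have $|x|/2\le|e^{ix}-1|\le|x|$ for
$|x|\le1$, and $\int_0^1|e^{ixu}-1|^2du=2(1-x^{-1}\sin x)\ge1/4$ for
$|x|\ge1$. By Lemma \ref{displ},
\begin{equation}\label{ends}
\Big\Vert\int_0^tv_b\,du\Big\Vert+\norm{W_b(t)-W_b(0)}\le C\sigma/\omega,
\qquad0\le t\le1/\omega .
\end{equation}

\emph{High frequencies.} The increments of $P$ and $R$ involve only the
quantities in \eqref{ends}, because
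$$
dP=\sum_b\big(-\gamma v_b\,dt+\sqrt{2\gamma T_b}\,dW_b\big),
\qquad dR=(v_N-v_1)\,dt .
$$
Hence \eqref{high} gives
\begin{equation}\label{highPR}
\norm{(1-\Pi)P}+\norm{(1-\Pi)R}\le CK\sigma .
\end{equation}

\emph{Low frequencies.} Let
$$
y=\max_i\norm{\Pi v_i},\qquad\rho=\sum_i\norm{\Pi r_i}.
$$
Both are finite by Proposition \ref{exist}. Since $v_{i+1}-v_i$ is the
derivative of $U_tr_i$ at $t=0$, we have
$\norm{\Pi(v_{i+1}-v_i)}\le\omega\norm{\Pi r_i}$. Moreover
$\norm{\Pi v_1}\le C\sigma$ by \eqref{low} and \eqref{ends}. Therefore
\begin{equation}\label{y}
y\le C\sigma+\omega\rho .
\end{equation}
For $i\le N-1$, the partial momentum $P_i=p_1+\dots+p_i$ satisfies
$\norm{\Pi P_i}\le C_0Ny$ and
$$
V_i'(r_i)\,dt=dP_i+\gamma v_1\,dt-\sqrt{2\gamma T_L}\,dW_1 .
$$
We integrate over $[0,1/\omega]$ and apply \eqref{low} and \eqref{ends}:
$$
\norm{\Pi V_i'(r_i)}\le2\omega\norm{\Pi P_i}+C\sigma
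\le2C_0N\omega y+C\sigma .
$$
By \eqref{hypB}, $\norm{\Pi r_i}\le C_0(\norm{\Pi V_i'(r_i)}+B)$. We sum
over $i$, insert \eqref{y} and use $N\omega\le1$ to obtain
$$
\rho\le2C_0^2N^2\omega^2\rho+CN\sigma+C_0NB .
$$
The choice of $\omega$ ensures that $2C_0^2N^2\omega^2\le1/2$ and that
$NB\le\sqrt K\le CK\sigma$. Hence $\rho\le CK\sigma$, and then
$y\le C\sigma$ by \eqref{y}. It follows that
$$
\norm{\Pi P}+\norm{\Pi R}\le C_0Ny+\rho\le CK\sigma .
$$
With \eqref{highPR} this proves the proposition, since
$K\sigma\le\sqrt K+K\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entropy}]
We truncate the entropy, so that no estimate on $f$ at infinity is needed.
Let $\zeta_\eps\in C_c^\infty((0,\infty))$ be nonnegative and increase
pointwise to $1$ as $\eps\downarrow0$. Define $\Psi=\Psi_\eps$ on
$[0,\infty)$ by
$$
\Psi(0)=0,\qquad\Psi'(1)=1,\qquad\Psi''(x)=\zeta_\eps(x)/x .
$$
This function is smooth and Lipschitz, and $0\le x\Psi'(x)-\Psi(x)\le x$.
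Moreover $|\Psi_\eps(x)|\le x(2+|\log x|)$ and $\Psi_\eps(x)\to x\log x$.
The equation $\D_tf=L^*f$ gives
\begin{multline*}
(\D_t+X_0)\Psi(f)=\gamma\sum_b\Big(T_b\D_b^2\Psi(f)
+\D_b\big(v_b\Psi(f)\big)-T_b\Psi''(f)|\D_bf|^2\Big)\\
+\lambda\big(f\Psi'(f)-\Psi(f)\big).
\end{multline*}
We multiply by $\theta_n=\theta(H/n)$ and integrate over
$[t_0,t]\times\R^{2N-1}$, with $t_0>0$. The term with $X_0$ vanishes,
because $X_0\theta_n=0$. The first two terms in the sum contribute the
integral of
$$
\gamma\Psi(f)\,\big(T_b\D_b^2\theta_n-v_b\D_b\theta_n\big).
$$
The last factor is bounded uniformly in $n$, since $m_bv_b^2\le2H$, and it
vanishes for $H\le n$. As $|\Psi(f)|\le C_\eps f$, this contribution tends
to $0$ when $n\to\infty$. Letting then $t_0\to0$, we obtain
$$
\gamma\sum_bT_b\int_0^t\!\!\int\Psi''(f)|\D_bf|^2
\le\int\Psi(f_0)-\int\Psi(f_t)+\lambda t .
$$

In a steady state the two integrals on the right are finite and cancel. In
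the other case $f_0$ and $f_t$ are bounded and have finite mean energy.
Since $-f\log f\le Hf+e^{-H}$, the function $f|\log f|$ is integrable at
both times, and the two integrals tend to $S(f_0)$ and $S(f_t)$ as
$\eps\to0$. By monotone convergence, the Fisher informations
$I_b=\int_{f>0}|\D_bf|^2/f$ satisfy
\begin{equation}\label{fisher}
\gamma\sum_bT_b\int_0^tI_b\,du\le S(f_0)-S(f_t)+\lambda t,
\end{equation}
where the entropy difference is omitted in a steady state.

When $I_b<\infty$ we have $\int v_b\D_bf=-1/m_b$, so that
$\norm{s_b}^2=\E v_b^2-2T_b/m_b+T_b^2I_b$. Since $T_b\le T_L$,
$$
\frac\gamma{T_L}\eta^2\le\sum_b\frac\gamma{T_b}\norm{s_b}^2
=\gamma\sum_bT_bI_b-\lambda-\sum_b\frac{\E j_b}{T_b}.
$$
Together with \eqref{fisher} this gives \eqref{ent2}. In a steady state it
gives $\gamma\eta^2/T_L\le J(1/T_R-1/T_L)$, which is \eqref{ent1}.
\end{proof}

\section{Proofs of the Theorems and remarks}

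In the first two proofs, the constants depend only on $\gamma$ and $C_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=\eta\sqrt K$. Proposition \ref{key} with $a=0$ and Proposition
\ref{slow} give
$$
\dT\le C\eta\big(\sqrt K+K\eta\big)=C(x+x^2).
$$
If $x\le1$ then $x\ge\dT/(2C)$, and if $x>1$ then $x\ge\dT/C_0$. In both
cases $\eta^2\ge c\,(\dT)^2/K$. Now \eqref{ent1} yields $J\ge c\,\dT/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transient}]
The assumptions on $m_i$ and $V_i$ imply $\log\int e^{-H/(2T_L)}\le CN$.
The relative entropy of $f_u$ with respect to the Gibbs measure at
temperature $2T_L$ is nonnegative, so that
$$
-S(f_u)\le\frac{h(u)}{2T_L}+CN .
$$
By \eqref{balance}, $\int_0^u\E j_1=Q(u)+h(u)-h(0)$. We insert these two
relations in \eqref{ent2} and use the assumptions on $f_0$. For all
$u\ge0$ we get
$$
\frac\gamma{T_L}\int_0^u\eta^2+\frac{h(u)}{2T_L}
\le CN+\frac{\dT}{T_LT_R}\,Q(u).
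$$
Fix $t\ge N$ and set $Y=N+\dT\max_{u\le t}Q(u)$. Then $Y\ge N$, since
$Q(0)=0$, and
$$
\int_0^t\eta^2\,du+\max_{u\le t}h(u)\le CY .
$$
By the Cauchy--Schwarz inequality $P^2+R^2\le CN(N+H)$, so that
$\E(P^2+R^2)\le CNY$ on $[0,t]$. We integrate \eqref{cross} over $[0,t]$
with $a=0$, and use \eqref{dynkin}:
$$
t\,\dT\le CNY+C\sqrt{NY}\int_0^t\eta\,du
\le CNY+CY\sqrt{Nt}\le CY\sqrt{Nt}.
$$
Hence $Y\ge c\,\dT\sqrt{t/N}$, which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We first identify the steady states for $T_L=T_R=T$. By \eqref{ent1} their
densities satisfy $T\D_bf+v_bf=0$, and then $L^*f=0$ gives $X_0f=0$. The
function $fe^{H/T}$ is thus annihilated by $\D_{p_1}$ and by $X_0$. By
\eqref{brackets} and \eqref{nondeg} it is constant, so $f$ is the Gibbs
density.

Consider now steady states whose temperatures tend to $T$. They are tight
by Proposition \ref{exist}. The flow depends continuously on the
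temperatures, so each limit point is a steady state for $T_L=T_R=T$, that
is, the Gibbs measure. The bound on $\E H^2$ makes $P^2$ and $R^2$
uniformly integrable. Therefore $\E P^2\to MT$ and $\Var R\to\chi T$, and
the inequality follows from \eqref{fluct}.

For optimality take $N=2$ and $V_1(r)=r^2/(2\chi)$, and write
$F=r_1/\chi$. The stationarity of $v_1^2$, $v_2^2$ and $v_1v_2$ gives
$$
\E[Fv_1]=\E[Fv_2]=-J,\qquad \E[v_1v_2]=\frac{(m_1-m_2)J}{\gamma M}.
$$
By the definition of $J$, $m_1\E v_1^2=T_L-m_1J/\gamma$ and
$m_2\E v_2^2=T_R+m_2J/\gamma$. Inserting these values in $\E L(PR)=0$, we
find
$$
\frac J{T_L-T_R}=\frac{\gamma}{2\,(M-2m_1m_2/M+\gamma^2\chi)} .
$$
This tends to the stated bound when $m_1\to0$ with $M$ and $\chi$ fixed.
\end{proof}

We close with three remarks on the scope of these results.

\begin{rem}
For a homogeneous chain, write $m_i=m$ and $\chi=(N-1)\chi_1$. Theorem
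\ref{linear} bounds the conductivity $NJ/\dT$, in the limit of small
$\dT$, from below by $\gamma/(2m+2\gamma^2\chi_1)$ for every $N$. This
bound is largest for $\gamma=\sqrt{m/\chi_1}$. It then equals a quarter of
the isothermal speed of sound $(m\chi_1)^{-1/2}$.
\end{rem}

\begin{rem}
The identities \eqref{cons} require free ends and no pinning, and these
assumptions cannot simply be dropped. With fixed ends, the harmonic chain
with random masses has a mean current of order $N^{-3/2}$ \cite{AH11},
whereas Theorem \ref{main} with $B=0$ gives $N^{-1}$. With pinning its
current is exponentially small.
\end{rem}

\begin{rem}
The exponents in Theorems \ref{main} and \ref{transient} are not expected
to be sharp. Anharmonic unpinned chains are believed to conduct better than
Fourier's law predicts \cite{LLP03}, also with disorder \cite{DSa08}. We do
not prove this, and we prove no upper bound on $J$.

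For the exact FPUT potential and fixed $\dT$, we obtain Theorem
\ref{transient} and \eqref{fluct}, but no unconditional polynomial bound on
the stationary current. Theorem \ref{main} does apply once the anharmonic
force is saturated at some elongation $\ell\ge1$, for instance
$$
V'(r)=r+\alpha\,\ell^2\tanh^2(r/\ell)+\beta\,\ell^3\tanh^3(r/\ell).
$$
It gives $J\ge c\,\dT\,\ell^{-6}N^{-2}$ with $c$ independent of $\ell$ and
$N$. The bound remains polynomial when $\ell$ is any fixed positive power
of $N$.
\end{rem}

\end{document}
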